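\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{nota}[theo]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\plie}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\noindent\underline{\bf Proof:} }
\newcommand{\rek}{\medskip\noindent\underline{\bf Remark:} }

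\begin{document}

\title{On the minimal resolution of an arbitrary Mukai flop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Chaput, for Scorza varieties, and Fu, for all fundamental flops, showed
that the minimal resolution of a Mukai flop is a homogeneous vector
bundle. I describe the minimal resolution of every Mukai flop, both as an
explicit blow-up and as the conormal variety of a Schubert variety
computed from the root system. This shows exactly when their theorem
holds, and when the minimal resolution is smooth. In general it is not
normal, its normalization is not Cohen--Macaulay, and every projective
scheme occurs as a fiber of a small local modification.

\begin{center}
{\bf Introduction}
\end{center}

Let $P,Q$ be standard parabolic subgroups of a connected complex reductive
group $G$. Suppose that the moment maps of $T^*G/P$ and $T^*G/Q$ are
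birational onto the same nilpotent orbit closure. The resulting map
$$\mu : T^*G/P \dashrightarrow T^*G/Q$$
is a {\it Mukai flop}. Any variety on which $\mu$ becomes regular maps to
the closure $\Gamma$ of its graph. Following Chaput \cite{chaput}, I call
$\Gamma$ the {\it minimal resolution} of $\mu$. Smoothness is not part of
this definition.

When $G/P$ is a Scorza variety, Chaput describes $\mu$ by a quadratic
formula and by a tangency condition, and proves that $\Gamma$ is a vector
bundle over the incidence variety $G/(P\cap Q)$, his $\mathcal A$-blow-up
\cite[theorems 3.3 and 4.2]{chaput}. Fu \cite[theorem 6.1]{fu} proved
\begin{equation}
\Gamma = G\times^{P\cap Q}(\uu_P\cap\uu_Q)
\label{homogene}
\end{equation}
for all the fundamental flops, of types $A$, $D$, $E_{6,I}$ and
$E_{6,II}$; here $\uu_P,\uu_Q$ are the nilradicals. He also treated some
other flops dominated by the Jacobson--Morozov resolution. Resolutions by
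smooth blow-ups of the fundamental flops of types $A$, $D$ and $E_{6,I}$
are given in \cite{chaputfu}. By Namikawa \cite{namikawa}, any Mukai flop
is a composition of families of fundamental ones, and this is how general
flops are handled in \cite{dual}. Such a factorization, however, says
little about the closure of the graph.

\medskip

In this article I remove all hypotheses on $P$ and $Q$. Let $R_P,R_Q$ be
the sets of positive roots of their Levi factors. For $\sigma$ in the Weyl
group, let $c(\sigma)$ be the permanent of the square matrix of scalar
products $(\alpha,\sigma\beta)$, $\alpha\in R_P$, $\beta\in R_Q$.
Theorem \ref{schubert} states that {\it there is a smallest $w$, for the
Bruhat order, with $c(w)\neq0$, and $\Gamma$ is the conormal variety of
the Schubert variety $S\subset G/P\times G/Q$ defined by $w$}. Hence
(\ref{homogene}) holds if and only if $c(1)\neq0$, and $\Gamma$ is smooth
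if and only if $S$ is (theorem \ref{lisse}). Theorem \ref{formule} extends
the quadratic formula to a polynomial formula valid for every flop, and
presents $\Gamma$ as the blow-up of an explicit ideal. In type $A$,
theorem \ref{typeA} reads $S$, and the smoothness of $\Gamma$, directly
from the dimensions of the flags.

Singular minimal resolutions already occur for $SL_6$. One could still
hope that $\Gamma$ is always normal with rational singularities. Indeed it
has a dense $G$-orbit, and several families of conormal varieties of
Schubert varieties are known to be normal \cite{ls,bl}.
Theorem \ref{universel} disproves this, for the flops between certain flag
varieties with fifteen steps and their duals. {\it Their minimal
resolutions are neither normal nor Cohen--Macaulay, the normalizations
need not be Cohen--Macaulay, and every projective scheme is a fiber of a
small local modification of one of them.} The same happens for symplectic
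and orthogonal groups (corollary \ref{classique}).

\medskip

Sections \ref{matrices} and \ref{drapeaux} are linear algebra. The first
studies a variety attached to pairs of matrices, and the second finds it
in the conormal variety of a Schubert variety. Section \ref{general},
which is independent of them, deals with arbitrary flops. Section
\ref{flopA} combines the three. All varieties are defined over $\C$.

\tableofcontents

\section{Pairs of matrices with an invariant subspace}
\label{matrices}

\subsection{The variety $C_k$ and a small modification}

Let $k\geq1$ and let $E$ be a vector space of dimension $2k$.

\begin{nota}
Let $\widetilde C_k\subset G(k,E)\times\End(E)^4$ be the scheme of
$(K,a_1,a_2,b_1,b_2)$ such that
$$
a_i(K)\subset K,\qquad \im b_i\subset K\subset\ker b_i\quad(i=1,2),\qquad
[a_1,b_1]+[a_2,b_2]=0.
$$
Let $C_k\subset\End(E)^4$ be its image, a closed subset with its reduced
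structure.
\end{nota}

\begin{prop}
The scheme $\widetilde C_k$ is a reduced and irreducible local complete
intersection of dimension $8k^2$, and the projection
$f:\widetilde C_k\to C_k$ is projective and birational. Outside a closed
subset of codimension at least $2k-1$, $\widetilde C_k$ is smooth and $f$
is unramified. In particular, if $k\geq2$, then $\widetilde C_k$ is normal
and $f$ contracts no divisor.
\label{modification}
\end{prop}
\pr
The scheme $\widetilde C_k$ is a homogeneous fibration over $G(k,E)$. Fix
$K$, and let $a_i',a_i''$ denote the endomorphisms of $K$ and $E/K$
induced by $a_i$. The fiber over $K$ is $\C^{2k^2}\times\Theta$, where
$\Theta\subset\C^{6k^2}$ is defined by the $k^2$ equations
$$
\sum_{i=1}^2(a_i'b_i-b_ia_i'')=0,\qquad b_i\in\Hom(E/K,K).
$$
These are linear in $(b_1,b_2)$. By the trace pairing, their corank $j$ is
the dimension of the space of $\phi\in\Hom(K,E/K)$ such that
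$\phi a_i'=a_i''\phi$ for $i=1,2$. The open subset of $\Theta$ where $j=0$
is therefore a vector bundle of rank $k^2$ over an open subset of
$\C^{4k^2}$.

The maps $\phi$ of rank $\rho\geq1$ form a variety of dimension
$\delta=\rho(2k-\rho)\geq2k-1$. For such a $\phi$, each of the two
equations $\phi a_i'=a_i''\phi$ imposes $\delta$ linear conditions. So the
triples $(a',a'',\phi)$ with $\phi\neq0$ form a set of dimension at most
$4k^2-(2k-1)$. It follows that the pairs $(a',a'')$ with a given corank
$j\geq1$ form a set of dimension at most $4k^2-(2k-1)-j$. Above each of
them the fiber of $\Theta$ has dimension $k^2+j$. Thus the locus $j\geq1$
in $\Theta$ has dimension at most $5k^2-(2k-1)$.

Every component of $\Theta$ has dimension at least $5k^2$. So $\Theta$ is
an irreducible complete intersection of dimension $5k^2$, smooth where
$j=0$. By Serre's criteria it is reduced, and normal if $k\geq2$.

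The maps $\phi$ above form the tangent space at $K$ to the scheme of
subspaces invariant under $a_1$ and $a_2$. Hence $f$ is unramified where
$j=0$. Finally $K=\im b_1$ on the open set where $b_1$ has rank $k$. This
set is not empty (take $a_1=a_2=0$), so $f$ is birational.
\qed

\subsection{The fibers of the modification}

The fiber of $f$ over $(a_1,a_2,0,0)$ is the scheme of $k$-dimensional
subspaces invariant under $a_1$ and $a_2$. Reineke showed that every
projective variety is a quiver Grassmannian \cite{reineke}. We need a
version with two matrices and subspaces of half dimension.

\begin{prop}
Let $Z$ be a non-empty projective scheme. For some $k\geq2$, $Z$ is
isomorphic to a scheme-theoretic fiber of $f:\widetilde C_k\to C_k$. For
all larger $k$, it is isomorphic to an open and closed subscheme of a
fiber.
\label{fibres}
\end{prop}
\pr
Embed $Z$ in $\p U$, with $\dim U=n\geq3$, so that it is defined by
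quadrics. Let $\beta_1,\ldots,\beta_s:U\to U^*$ consist of a basis of the
skew-symmetric forms and of symmetric forms defining $Z$. The equations
$\beta_r(u)(u')=0$ define in $\p U\times\p U$ the scheme $Z$, embedded
diagonally. In other words, $Z$ is the scheme of pairs formed by a line
$K_1\subset U$ and a hyperplane $K_2\subset U^*$ such that
$\beta_r(K_1)\subset K_2$ for all $r$.

Choose $l\geq\max(s,2n)$ and set
$$
E=U^{\oplus l}\oplus(U^*)^{\oplus(l+1)}\oplus\C^{\oplus(n-2)},
\qquad k=nl+n-1.
$$
Then $\dim E=2k$. Let $a_1$ act on the $2l+n-1$ summands by distinct
scalars. Let $a_2$ be the sum of the cyclic permutations of the summands
within each of the three groups, and of the maps $\beta_r$ from the $r$-th
copy of $U$ to the $r$-th copy of $U^*$.

A subspace invariant under $a_1$ is a direct sum of subspaces of the
summands. It is also invariant under $a_2$ if and only if it has the form
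$K_1^{\oplus l}\oplus K_2^{\oplus(l+1)}\oplus K_3^{\oplus(n-2)}$, with
$\beta_r(K_1)\subset K_2$ for all $r$. The same holds for subbundles over
any base scheme. If $d_i=\dim K_i$, the dimension of this subspace is
$$(d_1+d_2)l+d_2+d_3(n-2),\qquad\mbox{where } 0\leq d_2+d_3(n-2)<l.$$
It equals $k$ exactly when $(d_1,d_2,d_3)$ is $(1,n-1,0)$ or $(n-1,1,1)$.
The second case does not occur, because the images of a non-zero vector
under the skew-symmetric forms span a space of dimension $n-1>1$. So the
fiber over $(a_1,a_2,0,0)$ is $Z$.

To increase $k$ by $h$, add to $E$ a sum of $2h$ lines, on which $a_1$
acts by new distinct scalars and $a_2$ by zero. The invariant subspaces of
dimension $k+h$ containing exactly the first $h$ of these lines form an
open and closed subscheme isomorphic to $Z$.
\qed

\subsection{Singularities of $C_k$}

\begin{prop}
For every $k\geq1$, the variety $C_k$ has a point with $\binom{2k}{k}$
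analytic branches, at which it is not Cohen--Macaulay.
\label{branches}
\end{prop}
\pr
Consider a point $(a_1,0,0,0)$, where $a_1$ is diagonal with distinct
eigenvalues. By conjugation, near this point $C_k$ is the product of a
smooth germ and of the subvariety of $C_k$ where $a_1$ is diagonal. There
$K$ is one of the $\binom{2k}{k}$ coordinate subspaces. Let
$\plie_K\subset\End(E)$ be its stabilizer and let $\uu_K=\Hom(E/K,K)$.

For $(a_2,b_2)\in\plie_K\times\uu_K$, the equation
$[a_1,b_1]=-[a_2,b_2]$ has a unique solution $b_1$ with zero diagonal.
This solution lies in $\uu_K$, and is given by a formula independent of
$K$. So, up to a smooth factor, our germ is the union of the linear spaces
$\plie_K\times\uu_K$. Two of them meet in codimension at least two, since
both factors differ. A Cohen--Macaulay germ is connected in codimension
one \cite{hartshorne}, and the result follows.
\qed

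\begin{prop}
For $k$ large, the normalization $C_k^\nu$ of $C_k$ is not
Cohen--Macaulay.
\label{normalisation}
\end{prop}
\pr
Let $Z$ be an elliptic curve. By proposition \ref{fibres}, for $k$ large
it is a connected component of a fiber $f^{-1}(c)$. In the analytic
topology, the surjection
$$(R^1f_*\C)_c=H^1(f^{-1}(c),\C)\to H^1(Z,\C)\to H^1(Z,\co_Z)$$
factors through $(R^1f_*\co)_c$. So $R^1f_*\co\neq0$, and by GAGA the same
is true algebraically. Since $C_k$ is affine,
$H^1(\widetilde C_k,\co)\neq0$.

As $\widetilde C_k$ is normal, $f$ lifts to
$g:\widetilde C_k\to C_k^\nu$. Let $\Sigma\subset C_k^\nu$ be the closed
set over which the fibers of $g$ have positive dimension. By Zariski's
main theorem, $g$ is an isomorphism over the complement of $\Sigma$, and
no point of $g^{-1}(\Sigma)$ is isolated in its fiber. By proposition
\ref{modification}, both $g^{-1}(\Sigma)$ and $\Sigma$ have codimension at
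least 3.

On a Cohen--Macaulay variety, removing a closed subset of codimension at
least 3 does not change $H^1(\co)$. This applies to $\widetilde C_k$. If
it applied to the affine variety $C_k^\nu$, we would get
$H^1(\widetilde C_k,\co)=H^1(C_k^\nu-\Sigma,\co)=0$, a contradiction.
\qed

\section{Geometry of pairs of flags}
\label{drapeaux}

If $Y$ is a closed subvariety of a smooth variety $X$, its {\it conormal
variety} $T^*_YX$ is the closure in $T^*X$ of the conormal bundle of the
smooth locus of $Y$.

\subsection{Relative positions}

For a sequence $p=(p_1,\ldots,p_m)$ with sum $\dim V$, let $X_p$ be the
variety of flags $0=F_0\subset F_1\subset\cdots\subset F_m=V$ with
$\dim F_i/F_{i-1}=p_i$. By the Bruhat decomposition, for any
$(F,F')\in X_p\times X_q$ there is a decomposition
$V=\bigoplus V_{(i,j)}$, indexed by $[1,m]^2$, such that
$$
F_a=\bigoplus_{i\leq a}V_{(i,j)},\qquad
F'_b=\bigoplus_{j\leq b}V_{(i,j)}.
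$$
The {\it position} of $(F,F')$ is the multiset $\cm$ in which
$s\in[1,m]^2$ has multiplicity $\dim V_s$. Its two projections on $[1,m]$
have multiplicities $p$ and $q$, and the $GL(V)$-orbits in
$X_p\times X_q$ correspond to the multisets with these projections. Let
$S(\cm)$ be the closure of the orbit defined by $\cm$. It is a locally
trivial fibration over $X_p$ in Schubert varieties, so it is normal
\cite{rr}.

We use two order relations on $[1,m]^2$:
$$
\begin{array}{lcl}
(i,j)<(i',j') & \mbox{if} & i<i'\mbox{ and }j<j',\\
(i,j)\preceq(i',j') & \mbox{if} & i\leq i'\mbox{ and }j\geq j'.
\end{array}
$$
Let $\iota(\cm)$ be the number of pairs $s<t$ in $\cm$, counted with
multiplicities.

\begin{lemm}
Let $(F,F')$ have position $\cn$, and let
$\n=\bigoplus_{s<t}\Hom(V_s,V_t)$. There is a smooth germ
$(G',1)\subset GL(V)$ such that
$$G'\times\n\to X_p\times X_q,\qquad(g,\xi)\mapsto(gF,g(1+\xi)F')$$
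is a local isomorphism at $(1,0)$. Moreover, $S(\cn)$ has codimension
$\dim\n=\iota(\cn)$.
\label{tranche}
\end{lemm}
\pr
Let $\plie,\q\subset\End(V)$ be the stabilizers of $F$ and $F'$. The
normal space to the orbit is $\End(V)/(\plie+\q)$, and $\n$ is a
complement of $\plie+\q$. It suffices to take $G'$ tangent to a complement
of $\plie\cap\q$.
\qed

\begin{lemm}
The variety $S(\cm)$ is singular if and only if $\cm$ contains points
$s<t$ and points $u,v$ such that one of the following holds:
\begin{enumerate}
\item $u<v$, and $s\preceq u$, $s\preceq v$, $t\preceq u$, $t\preceq v$;
\item $u\preceq s\preceq v$ and $u\preceq t\preceq v$.
\end{enumerate}
\label{motifs}
\end{lemm}
\pr
Choose a basis of each $V_s$, and put two total orders on the resulting
basis of $V$. The first is by increasing $i$, then by decreasing $j$. The
second is by increasing $j$, then by decreasing $i$. Inside each $V_s$,
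the two orders are opposite. Two basis vectors are then ordered in the
same way exactly when their indices are comparable for $<$.

These orders define complete flags refining $F$ and $F'$, whose orbit has
codimension $\iota(\cm)$. This orbit is therefore dense in the inverse
image of $S(\cm)$ in the product of the complete flag varieties. By the
theorem of Lakshmibai and Sandhya \cite{sandhya}, its closure is singular
if and only if the permutation comparing the two orders contains one of
the patterns $3412$ and $4231$. These are the two cases of the lemma; note
that in each of them the conditions force $s,t,u,v$ to be distinct.
\qed

\begin{nota}
Let $q$ be a permutation of $p$. For $r\geq1$, the sets
$A_r=\{i:p_i\geq r\}$ and $B_r=\{j:q_j\geq r\}$ have the same cardinality.
Let $\cm(p,q)$ be the sum, as a multiset, of the graphs of the increasing
bijections $A_r\to B_r$.
\label{Mpq}
\end{nota}

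\subsection{A slice}

Until the end of this section, set
\begin{equation}
p=k\cdot(3,3,4,4,5,6,5,2,2,2,2,2,2,1,1),
\label{p}
\end{equation}
so that $\dim V=44k$, and let $q$ be the reversed sequence. Let
$\cm=\cm(p,q)$ and $S_k=S(\cm)$. Six bijections $A_r\to B_r$ occur, each
$k$ times. The following array gives them, with the points of their graphs
in the square $\Omega=[4,8]\times[8,12]$.
$$
\begin{array}{|c|c|l|}
\hline
A_r & B_r & \mbox{points in }\Omega\\
\hline
{[1,15]} & [1,15] & (8,8)\\
{[1,13]} & [3,15] & (6,8),\ (7,9),\ (8,10)\\
{[1,7]} & [9,15] & (4,12)\\
{[3,7]} & [9,13] & (4,10),\ (5,11),\ (6,12)\\
{[5,7]} & [9,11] & (5,9),\ (6,10),\ (7,11)\\
\{6\} & \{10\} & (6,10)\\
\hline
\end{array}
$$
Thus $\cm=k(\crr+\ch+\cg)$, where $\crr$ lies outside $\Omega$,
$$\cg=\{(4,12),(5,11),(6,10),(6,10),(7,9),(8,8)\},$$
and $\ch$ consists of the six points
$$
s_1=(4,10),\ s_2=(5,9),\ s_3=(6,8),\quad
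t_1=(6,12),\ t_2=(7,11),\ t_3=(8,10).
$$
The only relations $<$ within $\ch$ are the seven relations $s_i<t_j$ with
$|i-j|\leq1$. There is none within $\cg$. Between $\ch$ and $\cg$ there
are eight, counted with multiplicities:
$$s_1<(5,11)<t_1,\qquad s_2<(6,10)<t_2,\qquad s_3<(7,9)<t_3.$$

The multisets $\ch$ and $\cg$ have the same two projections. So we may fix
a pair $(F,F')\in X_p\times X_q$ of position $\cn=k(\crr+2\ch)$. The six
spaces $V_s$, $s\in\ch$, have dimension $2k$, and the space $\n$ of lemma
\ref{tranche} contains
$$\n_0=\bigoplus_{|i-j|\leq1}\Hom(V_{s_i},V_{t_j}).$$
Write $\xi_{ji}:V_{s_i}\to V_{t_j}$ for the components of $\xi\in\n_0$.
Let $Y\subset\n_0$ be the set of $\xi$ for which there exist
$k$-dimensional subspaces $K_s\subset V_s$, $s\in\ch$, with
\begin{equation}
\xi_{ji}(K_{s_i})=0,\qquad\im\xi_{ji}\subset K_{t_j}.
\label{xi}
\end{equation}
It is the image, under a proper map, of a vector bundle of rank $7k^2$
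over a product of six Grassmannians. This map is an isomorphism over the
open set $Y^\circ$ where all the $\xi_{ji}$ have rank $k$. So $Y$ is an
irreducible closed cone of dimension $13k^2$.

\begin{prop}
In the chart of lemma \ref{tranche}, the germ of $S_k$ at $(F,F')$ is
$G'\times Y$.
\label{trancheY}
\end{prop}
\pr
This germ is $G'\times Y'$, where
$Y'=\{\xi\in\n:(F,(1+\xi)F')\in S_k\}$. Since $S_k$ is normal, the germ
$(Y',0)$ is irreducible. Its dimension is $\iota(\cn)-\iota(\cm)$.

For a point $s\notin\Omega$, whether a point of $\Omega$ is comparable
with $s$ for $<$ depends on only one of the coordinates of that point. So
$s$ is comparable with as many points of $\ch$ as of $\cg$. Therefore
$$
\iota(\cn)-\iota(\cm)=k^2\big(\iota(2\ch)-\iota(\ch+\cg)\big)
=k^2(28-15)=\dim Y.
$$
It remains to show that $Y\subset Y'$. Let $\xi$ satisfy (\ref{xi}), and
choose complements $K'_s$ of $K_s$ in $V_s$. Set
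$$
V'=\bigoplus_{s\notin\Omega}V_s\oplus\bigoplus_iK_{s_i}\oplus
\bigoplus_jK'_{t_j},\qquad
V''=\bigoplus_iK'_{s_i}\oplus\bigoplus_jK_{t_j}.
$$
Then $\xi$ vanishes on $V'$ and preserves $V''$. Hence $(F,(1+\xi)F')$ is
the direct sum of a pair of flags of $V'$, of position $k(\crr+\ch)$, and
of a pair of flags of $V''$. The position of the latter has the same
projections as $k\cg$. As $\iota(k\cg)=0$, this pair is a limit of pairs
of position $k\cg$. So $(F,(1+\xi)F')$ is a limit of pairs of position
$\cm$.
\qed

\rek
Cutting out the square $\Omega$ is an instance of the interval pattern
embeddings of Woo and Yong \cite{wooyong}. The seven maps $\xi_{ji}$ are
the edges of two adjacent squares. With a single square and $k=1$, the
cone analogous to $Y$ is the Kashiwara--Saito singularity
\cite{ks,williamson}.

\subsection{The conormal variety of the slice}

\begin{prop}
For every $c\in C_k$, the conormal variety of $S_k$ in $X_p\times X_q$ has
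a point at which its analytic germ is the product of $(C_k,c)$ and of a
smooth germ.
\label{conormal}
\end{prop}
\pr
By the trace pairing, an element of $\n_0^*$ is a family of maps
$x_{ij}:V_{t_j}\to V_{s_i}$, $|i-j|\leq1$. The tangent space to $Y$ at
$\xi\in Y^\circ$ is the sum of the linear space defined by (\ref{xi}) and
of the tangent space to the orbit of $\prod_{s\in\ch}GL(V_s)$. So the
conormal space at $\xi$ is defined by
\begin{equation}
x_{ij}(K_{t_j})\subset K_{s_i},\qquad
\sum_jx_{ij}\xi_{ji}=0\ \mbox{ for all }i,\qquad
\sum_i\xi_{ji}x_{ij}=0\ \mbox{ for all }j.
\label{x}
\end{equation}
Let $\Lambda$ be the set of $(\xi,x)$ satisfying (\ref{xi}) and (\ref{x})
for some choice of the $K_s$. It is closed, so it contains $T^*_Y\n_0$,
and the two sets agree over $Y^\circ$.

Let $\Lambda'\subset\Lambda$ be the open subset where the five maps
$x_{12},x_{21},x_{22},x_{23},x_{32}$ are invertible. These maps form a
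tree joining the six spaces $V_s$. Identify all these spaces with $E$. The
product of five of the six groups $GL(V_s)$ acts simply transitively on
the possible values of the five maps. So $\Lambda'$ is the product of
$GL(E)^5$ and of the subvariety where the five maps are the identity.

On this subvariety, all the $K_s$ are equal to one subspace $K$. Put
$$a_1=x_{11},\quad a_2=x_{33},\quad b_1=\xi_{11},\quad b_2=\xi_{33}.$$
The six equations in (\ref{x}) become
$$
\begin{array}{c}
\xi_{21}=-a_1b_1,\quad\xi_{12}=-b_1a_1,\quad
\xi_{23}=-a_2b_2,\quad\xi_{32}=-b_2a_2,\\[2pt]
\xi_{22}=a_1b_1+a_2b_2=b_1a_1+b_2a_2.
\end{array}
$$
If the $a_i$ preserve $K$ and $\im b_i\subset K\subset\ker b_i$, the five
maps defined by these formulas satisfy (\ref{xi}) automatically. Hence
$$\Lambda'\simeq GL(E)^5\times C_k.$$
In particular $\Lambda'$ is irreducible, by proposition
\ref{modification}. It has a point over $Y^\circ$: take $a_1=a_2=1$ and
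$b_1=b_2$ of rank $k$. It follows that $\Lambda'$ is an open subset of
$T^*_Y\n_0$.

By proposition \ref{trancheY}, over a neighborhood of $(F,F')$ the
conormal variety of $S_k$ is the product of a smooth factor and of the
part of $T^*_Y\n_0$ where $\xi$ is small. Scaling $(b_1,b_2)$ is an
automorphism of $C_k$, and it scales $\xi$. So every germ of $C_k$ occurs
with $\xi$ small.
\qed

\section{Arbitrary Mukai flops}
\label{general}

\subsection{Notations}

Let $G$ be a connected reductive group, $T\subset B$ a maximal torus and a
Borel subgroup, and $W$ the Weyl group. Let $P,Q\supset B$ be parabolic
subgroups, with Weyl groups $W_P,W_Q$. For a point $x$ of a flag variety,
$\uu_x$ is the Lie algebra of the unipotent radical of its stabilizer. An
invariant form on $\g$ identifies $T^*G/P$ with $\{(x,e):e\in\uu_x\}$.

We assume that the projections of $T^*G/P$ and $T^*G/Q$ to $\g$ are
birational onto the closure of the same orbit $\co$. By equivariance they
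are isomorphisms over $\co$. The minimal resolution of the flop $\mu$ is
$$
\Gamma=\overline{\{(x,y,e):e\in\co\cap\uu_x\cap\uu_y\}}
\subset G/P\times G/Q\times\g.
$$
We embed it in $T^*(G/P\times G/Q)$ by the covector $(e,-e)$. The conormal
space at $(x,y)$ to the $G$-orbit of $(x,y)$ is then $\uu_x\cap\uu_y$.

Since $\dim G/P=\dim G/Q$, the sets $R_P,R_Q$ of positive roots of the
Levi factors have the same cardinality. Let $\pi_P,\pi_Q$ be the products
of their elements, and $\pi_G$ the product of all the positive roots. Fix
a $W$-invariant Euclidean scalar product on the real span of the weights.

\begin{nota}
For $\sigma\in W$, let
$$c(\sigma)=\sum_\varphi\ \prod_{\alpha\in R_P}
(\alpha,\sigma\varphi(\alpha)),$$
where $\varphi$ runs over the bijections $R_P\to R_Q$.
\end{nota}
\noindent
Equivalently, $c(\sigma)=\langle\pi_P,\sigma\pi_Q\rangle$ for the induced
scalar product on the symmetric algebra.

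\subsection{The Schubert variety of a flop}

\begin{theo}
The set of $\sigma\in W$ with $c(\sigma)\neq0$ has a smallest element $w$
for the Bruhat order. Let $S^\circ\subset G/P\times G/Q$ be the $G$-orbit
of $(P,wQ)$, and $S$ its closure. Then $\Gamma$ is the conormal variety of
$S$.
\label{schubert}
\end{theo}

That $\Gamma$ is the conormal variety of some orbit closure follows from
Steinberg's description of the fiber product \cite{steinberg}. The point
is to identify the orbit. For this I use equivariant multiplicities, as
Joseph and Rossmann do for orbital varieties \cite{joseph,rossmann}.

For a $P$-orbit $O\subset G/Q$, let $\Lambda_O\subset T^*G/Q$ be the
closure of its conormal bundle. The $T$-fixed points of $T^*G/Q$ are the
points $y=\sigma Q$ of the zero section. Let $\varepsilon_y$ be the
product of the weights of $\uu_y$, and $\varepsilon_P$ that of the weights
of $\uu_P$. The equivariant multiplicity $m_y(\Lambda_O)$ is the
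restriction to $y$ of the $T$-equivariant class of $\Lambda_O$, divided by
the product of the weights of $T_y(T^*G/Q)$, which is
$\pm\varepsilon_y^2$. At a smooth point of $\Lambda_O$, it is the inverse
of the product of the weights of $T_y\Lambda_O$ \cite[section 4]{brion}.
The next lemma is a standard property of Lagrangian subvarieties.

\begin{lemm}
There are rational numbers $n(O,O')$ such that
$m_y(\Lambda_O)=n(O,O')/\varepsilon_y$ for every $T$-fixed point $y$ in
the $P$-orbit $O'$. Moreover $n(O,O)=\pm1$, and $n(O,O')=0$ unless
$O'\subset\overline O$.
\label{multiplicite}
\end{lemm}
\pr
Over the open cell centered at $y$, the cotangent bundle is the symplectic
$T$-module $\bigoplus_\beta(\g_{-\beta}\oplus\g_\beta)$, where $\beta$
runs over the roots of $\uu_y$. The class of $\Lambda_O$ in this module is
a homogeneous polynomial of degree $\dim G/Q$.

A subvariety of a Lagrangian variety is isotropic
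\cite[proposition 1.3.30]{cg}. So the symplectic plane
$\g_{-\beta}\oplus\g_\beta$ has a point outside $\Lambda_O$. This point is
fixed by the torus $(\ker\beta)^\circ$. Restricting the class to it, we
see that our polynomial vanishes on the Lie algebra of this torus, so it
is divisible by $\beta$. The roots $\beta$ are pairwise non-proportional,
hence the polynomial is a constant multiple of $\varepsilon_y$.

Thus $\varepsilon_y\,m_y(\Lambda_O)$ is a constant. It depends only on
$O'$, because $\Lambda_O$ is $P$-stable and $W_P$ is transitive on the
$T$-fixed points of $O'$. It vanishes if $y\notin\overline O$. If
$y\in O$, then $\Lambda_O$ is smooth at $y$, and its tangent weights are
those of $\uu_y$ up to signs.
\qed

\medskip\noindent
\underline{\bf Proof of theorem \ref{schubert}:}
The conormal space to $O$ at a point $y$ is $\uu_P\cap\uu_y$. So the
$\Lambda_O$ are the irreducible components of the inverse image of $\uu_P$
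in $T^*G/Q$. They have the same dimension as $\uu_P$. Let $d(O)$ be the
degree of the proper map $\Lambda_O\to\uu_P$, with $d(O)=0$ if it is not
dominant. The moment map is an isomorphism over $\co$, and $\co\cap\uu_P$
is open and dense in $\uu_P$. So there is one orbit $O_0$ with $d(O_0)=1$,
and $d(O)=0$ for the others. We have $\Gamma=G\times^P\Lambda_{O_0}$,
which is the conormal variety of $G\times^P\overline{O_0}$.

The localization formula \cite[section 4]{brion} gives
$d(O)/\varepsilon_P=\sum_ym_y(\Lambda_O)$. By lemma \ref{multiplicite},
$$
d(O)=\sum_{O'\subset\overline O}n(O,O')\,\kappa(O'),\qquad\mbox{where }\
\kappa(O')=\sum_{y\in(O')^T}\frac{\varepsilon_P}{\varepsilon_y}.
$$
The matrix $n$ is triangular for the inclusion of closures, with $\pm1$ on
the diagonal, and so is its inverse. Therefore $\kappa(O_0)=\pm1$, and
$\kappa(O')=0$ unless $O_0\subset\overline{O'}$.

We now compute $\kappa$. We have $\varepsilon_P=\pi_G/\pi_P$ and
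$\varepsilon_{\sigma Q}=\sgn(\sigma)\,\pi_G/\sigma\pi_Q$. So for
$O'=P\sigma Q/Q$,
$$
\kappa(O')\,\pi_P=\frac{\sgn(\sigma)}{|W_P\cap\sigma W_Q\sigma^{-1}|}
\sum_{\tau\in W_P}\sgn(\tau)\,\tau\sigma\pi_Q.
$$
The triangular system shows that $\kappa(O')$ is a number. Take the scalar
product with $\pi_P$ and use $\tau\pi_P=\sgn(\tau)\pi_P$. We find that
$\kappa(O')$ is the product of $c(\sigma)$ and of a non-zero number. Hence
$c$ does not vanish on the double coset of $O_0$, and it vanishes on every
double coset which is not above this one. The shortest element of the
double coset of $O_0$ is the required $w$.
\qed

\rek
For $y\in G/Q$, let $S_y=\{x:(x,y)\in S\}$. The theorem says that $\mu$
sends a covector $e\in\co$ at $x$ to a covector at the unique $y$ such
that $(x,y)\in S^\circ$ and $e$ vanishes on $T_xS_y$. For $w=1$ this is
the tangency condition of \cite[theorem 3.3]{chaput}. In general
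$w\neq1$: for $G=SL_4$, $R_P=\{\alpha_1\}$ and $R_Q=\{\alpha_3\}$, one
finds $w=s_{\alpha_2}$.

\begin{coro}
Suppose that $P$ and $Q$ lie in a parabolic subgroup $\widehat P$, with
Levi factor $\widehat L\supset T$, and that $P\cap\widehat L$ and
$Q\cap\widehat L$ define a Mukai flop for $\widehat L$. Then the two flops
have the same element $w$. Their minimal resolutions have the same
singularities, up to smooth factors.
\label{levi}
\end{coro}
\pr
The function $c$ for $\widehat L$ is the restriction of the function $c$
for $G$, and the Weyl group of $\widehat L$ is a lower set of $W$ for the
Bruhat order. So $w$ is the same. Both minimal resolutions are then
homogeneous fibrations whose fiber is a conormal variety of
$\overline{PwQ/Q}$, taken in $G/Q$ for one and in the smooth subvariety
$\widehat P/Q$ for the other. The first conormal variety is an affine
bundle over the second.
\qed

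\subsection{A polynomial formula for the flop}

Let $L\supset T$ be the Levi factor of $P$. The subgroups $P$ and $Q$ are
related by a sequence of fundamental flops (\cite{namikawa}; see also
\cite[section 5]{fu}), and each of these preserves the conjugacy class of
the Levi factor. Embed $G/Q$ in $\p V$, with $V$ an irreducible
$G$-module. We can thus choose $[v]\in G/Q$ whose stabilizer has $L$ as a
Levi factor.

Let $z$ be an element of the Lie algebra of $T$ on which the simple roots
of $L$ vanish and the other simple roots take the value 1. Write
$zv=\lambda v$, and let $D$ be the endomorphism $z-\lambda$ of $V$. It is
invertible on the sum $V_+$ of its eigenspaces with positive eigenvalue,
and $\uu_P$ maps $\C v\oplus V_+$ to $V_+$. So for $j\geq0$ we have a
homogeneous polynomial map of degree $j$,
$$\nu_j:\uu_P\to V,\qquad\nu_j(e)=(D^{-1}e)^jv.$$
It is zero for $j$ large. Let $\nu$ be the last non-zero $\nu_j$.

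\begin{theo}
For generic $e\in\uu_P$, we have $\mu(P,e)=([\nu(e)],e)$. Consequently
$\Gamma=G\times^P Bl(\uu_P)$, where $Bl(\uu_P)$ is the blow-up of $\uu_P$
along the ideal generated by the coordinates of $\nu$.
\label{formule}
\end{theo}
\pr
Let $e\in\co\cap\uu_P$ with $\nu(e)\neq0$, and let $t\in\C$. The vector
$v_t=\sum_j(-t)^j\nu_j(e)$ is killed by $D+te$. It is the only such vector
in $v+V_+$, since $D+te$ is invertible on $V_+$. No root of $\uu_P$
vanishes on $z$, so $z+te=\mathrm{Ad}(u_t)z$ for some $u_t$ in the
unipotent radical of $P$. It follows that $v_t=u_tv$, and $[v_t]\in G/Q$.

For $y\in G/Q$, let $\mathfrak r_y$ be the solvable radical of the Lie
algebra of its stabilizer. As $z$ is centralized by $L$, we have
$z\in\mathfrak r_{[v]}$. Hence $t^{-1}z+e\in\mathfrak r_{[v_t]}$ for
$t\neq0$. When $t$ tends to infinity, $[v_t]$ tends to $y=[\nu(e)]$, so
$y\in G/Q$ and $e\in\mathfrak r_y$. Since $e$ is nilpotent, $e\in\uu_y$.
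This proves the first claim.

The fiber of $\Gamma$ over the base point of $G/P$ is therefore the
closure of the graph of $[\nu]:\uu_P\dashrightarrow\p V$, which is the
stated blow-up.
\qed

\rek
For a Scorza variety, $\uu_P$ has degree 1 for $z$ and $\nu(e)=e^2v/2$.
This is a quadratic formula, as in \cite[theorem 3.3]{chaput}. The
degeneration of a semisimple orbit used in the proof is borrowed from
Brylinski \cite{brylinski}.

\subsection{When the minimal resolution is a vector bundle}

\begin{theo}
The minimal resolution $\Gamma$ is smooth if and only if the Schubert
variety $\overline{PwQ/Q}$ is smooth. In this case $\Gamma$ is a vector
bundle over $S$. Moreover, the equality (\ref{homogene}) holds if and only
if $c(1)\neq0$.
\label{lisse}
\end{theo}
\pr
We have $S=G\times^P\overline{PwQ/Q}$. If $S$ is smooth, $\Gamma$ is its
conormal bundle. Conversely, $S$ is the fixed locus of the action of
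$\C^*$ on $\Gamma$ by scaling the covectors, so it is smooth if $\Gamma$
is. The right-hand side of (\ref{homogene}) is the conormal bundle of the
closed orbit $G/(P\cap Q)$. It equals $\Gamma$ if and only if $w=1$.
\qed

\medskip

The smoothness of $\overline{PwQ/Q}$ is that of the Schubert variety of
$G/B$ given by the longest element of $W_PwW_Q$, which is decided by
pattern avoidance in root systems \cite{bp}. So both criteria of the
theorem involve only the root system. Here is a family of smooth cases in
all types. A simple root is {\it marked} for a standard parabolic subgroup
if it is not a root of its Levi factor.

\begin{prop}
Let $P=P_0,P_1,\ldots,P_r=Q$ be standard parabolic subgroups such that
each pair $(P_{i-1},P_i)$ defines a Mukai flop with $w=1$. Assume that
every root marked for $P_i$ is marked either for all $P_j$ with $j\leq i$,
or for all $P_j$ with $j\geq i$. Then $S$ is an iterated fibration over
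$G/P$ with fibers $P_{i-1}/(P_{i-1}\cap P_i)$, and $\Gamma$ is smooth.
\end{prop}
\noindent
By \cite[theorem 6.1]{fu} and corollary \ref{levi}, this applies to any
composition of families of fundamental flops in which no mark of the
Dynkin diagram is moved twice.

\medskip
\pr
Let $S'$ be the variety of $(x_0,\ldots,x_r)\in\prod G/P_i$ such that each
$(x_{i-1},x_i)$ lies in the closed orbit. It is an iterated fibration as
in the statement. The variety $G/P_i$ embeds in the product of the minimal
flag varieties given by its marked roots. On $S'$, the image of $x_i$ in
each of these is that of $x_0$ or that of $x_r$. So $S'$ embeds in
$G/P\times G/Q$.

Let $e\in\co$, and let $x_i\in G/P_i$ be the point such that
$e\in\uu_{x_i}$. By hypothesis $(x_0,\ldots,x_r)\in S'$. A tangent vector
$(v_0,\ldots,v_r)$ to $S'$ at this point satisfies $e(v_{i-1})=e(v_i)$ for
all $i$, hence $e(v_0)=e(v_r)$. So $\Gamma$ is contained in the conormal
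bundle of $S'$. Both are irreducible of the same dimension, so they are
equal, and $S=S'$.
\qed

\section{Mukai flops of type $A$}
\label{flopA}

Let $G=GL(V)$. The moment map of $T^*X_p$ is always birational onto its
image. The dense orbit of this image has Jordan blocks of sizes
$|A_1|,|A_2|,\ldots$, with notation \ref{Mpq} (see \cite[chapter 7]{cm}
and \cite{namikawa}). So the Mukai flops are the maps
$T^*X_p\dashrightarrow T^*X_q$, where $q$ is a permutation of $p$.

\subsection{The smooth minimal resolutions}

\begin{theo}
The minimal resolution of $T^*X_p\dashrightarrow T^*X_q$ is the conormal
variety of $S(\cm(p,q))$. It is smooth if and only if $\cm(p,q)$ contains
neither of the two configurations of lemma \ref{motifs}. The equality
(\ref{homogene}) holds if and only if $\cm(p,q)$ contains no two points
$(i,j),(i',j')$ with $i<i'$ and $j>j'$.
\label{typeA}
\end{theo}
\pr
Take a basis of $V$ indexed by the disjoint union of the graphs of the
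bijections $A_r\to B_r$. It defines a pair $(F,F')$ of position
$\cm(p,q)$. Each graph is a chain for $<$. Let $e$ send each basis vector
to the preceding one in its chain, and the first one to zero. Then
$e(F_i)\subset F_{i-1}$ and $e(F'_j)\subset F'_{j-1}$, and the Jordan
blocks of $e$ have sizes $|A_r|$. So $(F,F',e)$ lies in the dense orbit of
$\Gamma$, and $S=S(\cm(p,q))$.

The other claims follow from theorem \ref{lisse} and lemma \ref{motifs}.
Indeed, the last condition says that any $F_i$ and $F'_j$ are comparable
for inclusion, which characterizes the closed orbit.
\qed

\rek
For the orbit of $\mathfrak{sl}_6$ with Jordan blocks $3,2,1$, there are
three flops between dual flag varieties, and they behave in three
different ways. Let $q$ be the reverse of $p$.
\begin{itemize}
\item For $p=(2,3,1)$, the equality (\ref{homogene}) holds.
\item For $p=(3,1,2)$ it fails, but $\Gamma$ is smooth.
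\item For $p=(3,2,1)$, $\Gamma$ is singular: take $s=(1,2)$, $t=(2,3)$,
$u=(1,3)$ and $v=(2,2)$ in the second case of lemma \ref{motifs}.
\end{itemize}

\subsection{Minimal resolutions which are not normal}

Let $p$ be given by (\ref{p}) and let $q$ be its reverse, so that
$X_q=X_p^\vee$ is the dual flag variety. Let $\Gamma_k$ be the minimal
resolution of the Mukai flop $T^*X_p\dashrightarrow T^*X_p^\vee$ of the
group $GL_{44k}$.

\begin{theo}
\label{universel}
\
\begin{enumerate}
\item For every $k\geq1$, $\Gamma_k$ is neither normal nor
Cohen--Macaulay. It has a point with $\binom{2k}{k}$ analytic branches.
\item For $k$ large, the normalization of $\Gamma_k$ is not
Cohen--Macaulay. In particular its singularities are not rational.
\item Let $Z$ be any non-empty projective scheme. There exist $k$, a point
$\gamma\in\Gamma_k$, an analytic neighborhood $U$ of $\gamma$ and a
projective bimeromorphic morphism $U'\to U$ whose scheme-theoretic fiber
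over $\gamma$ is $Z$. Moreover, $U'$ is a normal local complete
intersection, and no divisor is contracted.
\end{enumerate}
\end{theo}
\pr
By theorem \ref{typeA}, $\Gamma_k$ is the conormal variety of $S_k$. By
proposition \ref{conormal}, every germ of $C_k$, multiplied by a smooth
germ, is a germ of $\Gamma_k$. The first two claims therefore follow from
propositions \ref{branches} and \ref{normalisation}. For the third, take
the product of $f:\widetilde C_k\to C_k$ with the smooth germ, and apply
propositions \ref{modification} and \ref{fibres}.
\qed

\begin{coro}
The conclusions of theorem \ref{universel} also hold for suitable Mukai
flops of the groups $Sp_{88k}$, $SO_{94k}$ and $SO_{94k+1}$.
\label{classique}
\end{coro}
\pr
In such a group, let $\widehat P$ be the stabilizer of an isotropic
subspace of dimension $44k$. Let $P,Q\subset\widehat P$ be the stabilizers
of flags of types $p$ and $q$ in this subspace. By corollary \ref{levi},
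it is enough to see that $P$ and $Q$ define a Mukai flop.

Their Levi factors are conjugate. They are isomorphic to $\prod GL_{p_i}$
in the symplectic case, and to $\prod GL_{p_i}\times SO_h$, with $h=6k$ or
$6k+1$, in the orthogonal cases. Consider the nilpotent orbit with Jordan
blocks $2|A_r|$, $1\leq r\leq6k$, in the first case, and $2|A_r|+1$,
$1\leq r\leq h$, in the others. It is even, and its Jacobson--Morozov
parabolic subgroup has the same Levi factor, up to conjugacy. The moment
map of this parabolic subgroup is birational, because the orbit is even
\cite[section 2]{fu}. The image and the degree of the moment map depend
only on the conjugacy class of the Levi factor \cite{bm}, and the claim
follows.
\qed

\rek
The third part of theorem \ref{universel} is about fibers; I do not claim
that every singularity type occurs on some $\Gamma_k$. Nor do I know the
least number of steps for which a minimal resolution of type $A$ fails to
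be normal.

\end{document}
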